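\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\q}{\varphi}
\newcommand{\lesa}{\lesssim}
\newcommand{\B}{\dot{B}^{\alpha}_{p,q}}
\newcommand{\F}{\dot{F}^{\alpha}_{p,q}}
\newcommand{\cK}{\textup{(\textbf{K})}}
\newcommand{\cT}{\textup{(\textbf{T})}}
\newcommand{\cS}[1]{\textup{(\textbf{S}$_{#1}$)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Minimal conditions on the kernel]{Minimal conditions on a kernel for the characterisation of Besov-Lipschitz and Triebel-Lizorkin spaces}
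\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all finite measures $\psi$ for which the $H^p$ norms of the dyadic convolutions $\psi_j*f$ characterise $\B$, when $0<p\le1$ or $p=\infty$ and $\alpha,q$ are arbitrary. They are the measures that satisfy a Tauberian condition and lie in one explicit Besov space. We also determine the measures that characterise $\F$ for all $p$ and $q$. These results follow from upper and lower estimates, valid for every $\B$ and $\F$, that contain the characterisation theorems of Bui and Candy under weaker hypotheses. In particular, we replace their rapid decay assumption on $\widehat\psi$ by a finite amount of smoothness, matched to the order of $f$. A counterexample shows that this matching is needed when $p<1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of main results}

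Our subject is the class of kernels $\psi$ that may replace the band-limited kernel in the definition of the Besov-Lipschitz space $\B$ and the Triebel-Lizorkin space $\F$. Bui and Candy \cite{BC} found sufficient conditions that cover all $\alpha\in\RR$ and $0<p,q\le\infty$ and do not require $\psi\in\s$. We weaken their conditions throughout this range. The new conditions are also necessary for each $\B$ with $p\le1$ or $p=\infty$, and for the scale of all $\F$ with a given $\alpha$.

We first fix notation. The dyadic dilation $\psi_j$ of a function or measure on $\RR^n$ is given by $\widehat{\psi_j}(\xi)=\widehat\psi(2^{-j}\xi)$. The \emph{spectrum} of a distribution is the support of its Fourier transform, and $\s_0$ consists of the Schwartz functions with compact spectrum in $\RR^n\setminus\{0\}$. Let $\D_j$ be the set of dyadic cubes of side $2^{-j}$. Fix $\q\in\s$ such that $\widehat\q$ is positive for $1/2<|\xi|<2$ and zero elsewhere, and $\sum_j\widehat{\q_j}^{\,2}=1$ off the origin.

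The letter $A$ stands for $\B$ or $\F$. Its quasi-norm is $\|f\|_A=\|(\q_j*f)\|_X$, where $\|(g_j)\|_X$ denotes
\[
\Big(\sum_{j\in\ZZ}2^{j\alpha q}\|g_j\|_p^q\Big)^{\frac1q},\quad
\Big\|\Big(\sum_{j\in\ZZ}|2^{j\alpha}g_j|^q\Big)^{\frac1q}\Big\|_p,\quad
\sup_{i\in\ZZ,\,P\in\D_i}\Big(\frac1{|P|}\int_P\sum_{j\ge i}|2^{j\alpha}g_j|^q\Big)^{\frac1q}
\]
for $\B$, for $\F$ with $p<\infty$, and for $\dot F^\alpha_{\infty,q}$ with $q<\infty$, respectively. We count $\dot F^\alpha_{\infty,\infty}=\dot B^\alpha_{\infty,\infty}$ as a Besov space. Fix $\phi\in\s$ with $\int\phi=1$, and put
\[
\M g=\sup_{t>0}|t^{-n}\phi(\cdot/t)*g|,\qquad
\psi_j^*f(x)=\sup_{y}\frac{|\psi_j*f(x-y)|}{(1+2^j|y|)^\lambda}.
\]
Here $\lambda>\Lambda$, where $\Lambda=n/p$ for $\B$ and $\Lambda=\max\{n/p,n/q\}$ for $\F$. Recall that $\|\M g\|_p\approx\|g\|_{H^p}$. Finally, $E_jg$ is the function whose value on each $Q\in\D_j$ is the average of $|g|$ over $Q$.

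For Schwartz kernels, the independence of $A$ from the kernel was established by Peetre \cite{Pe}, Frazier and Jawerth \cite{FJ}, Triebel \cite{Tr}, and Bui, Paluszy\'nski and Taibleson \cite{BPT1,BPT2,BT}. Versions with local averages appear in \cite{ABH}. For rough kernels in the Banach range, the use of Wiener's lemma goes back to Shapiro \cite{Sh}. Sato \cite{Sa} obtained reverse square function estimates under the condition \cT{} below. The closest exact result we know is due to Lamy and Mironescu \cite{LM}. They treat $\psi=\delta_0-\eta$, with $\eta\in L^1$ and $\int\eta=1$, and give a necessary and sufficient condition for continuous dilations of $\psi$ to characterise all $B^\alpha_{p,q}$ with $1\le p,q\le\infty$ and a given $\alpha>0$.

The hypotheses in \cite{BC} are pointwise conditions on $\widehat\psi$. It must have $n+1+[\Lambda]$ derivatives off the origin. These must satisfy $\partial^\kappa\widehat\psi=O(|\xi|^{r_0-|\kappa|})$ at the origin with $r_0>\alpha$, and $\partial^\kappa\widehat\psi=O(|\xi|^{-n-m_0})$ at infinity with $m_0>\Lambda-\alpha$. On each ray, $\widehat\psi$ must be non-zero on some interval $[a,2a]$. The lower estimate without a maximal function, \cite[Theorem 1.3]{BC}, requires the decay at infinity for \emph{every} $m_0$.

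We now give our conditions. Throughout, $\psi$ is a finite complex measure. Set $\rho=\min\{1,p,q\}$ and
\[
r=\min\{1,p\},\ \ \gamma=0\quad\text{for }\B;\qquad\quad
r=\rho,\ \ \gamma=\Big|\frac1p-\frac1q\Big|\quad\text{for }\F .
\]
Let $\omega(x)=\log^\gamma(e+|x|)$. Put $\omega(k,x)=\omega(x)$, except that $\omega(k,x)=\log^\gamma(e+2^{-k}+|x|)$ for $\dot F^\alpha_{\infty,q}$. Write $K^k=\psi_{-k}*\q$ and $I_\nu=\nu+(-1,1)^n$, and define
\begin{align*}
a_k&=2^{-k\alpha}\|\omega(k,\cdot)K^k\|_r &&(k\in\ZZ),\\
b_k(t)&=2^{k(\frac nr-n-\alpha)}\Big(\sum_{\nu\in\ZZ^n}\big(k+\log(e+|\nu|)\big)^{\gamma r}\|\psi*\q_k\|^r_{L^t(I_\nu)}\Big)^{\frac1r}&&(k\ge0,\ t=1,\infty).
\end{align*}
\begin{itemize}
\item[\cK] (\emph{Size and cancellation}) $\sum_{k\in\ZZ}a_k^\rho<\infty$.
\item[\cT] (\emph{Tauberian condition}) For each $\xi\ne0$ there is $j\in\ZZ$ with $\widehat\psi(2^j\xi)\ne0$.
\item[\cS{t}] (\emph{Smoothness}) $\sum_{k\ge0}b_k(t)^\rho<\infty$.
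\end{itemize}
For $k\ge0$, H\"older's inequality gives $a_k\lesa b_k(1)\lesa b_k(\infty)$. In the Besov case, a change of variables shows that \cK{} means $\psi\in\dot B^{n/r-n-\alpha}_{r,\rho}$.

We call $(\psi,f)$ \emph{admissible} in either of two situations. In the first, taken from \cite{BC}, there is $\ell\ge0$ such that $\int(1+|x|)^\ell d|\psi|<\infty$ and $f$ has \emph{growth $\ell$}. This means that $\theta*f=O(|x|^\ell)$ for all $\theta\in\s$. The distribution $\psi_j*f$ is then defined by $\theta*(\psi_j*f)=\psi_j*(\theta*f)$. In the second situation, \cK{} holds and $f\in A$. We then take $\ell=0$ and
\begin{equation}\label{series}
\psi_j*f=\sum_{i\in\ZZ}(\psi_j*\q_i)*(\q_i*f).
\end{equation}
The two definitions are compared in Section \ref{sec-conv}.

We begin with the necessary direction, that is, the upper estimates.

\begin{theorem}\label{upper}
Assume \cK, let $f\in A$, and define $\psi_j*f$ by \eqref{series}.
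\begin{enumerate}
\item[(i)] We have $\|(\M(\psi_j*f))\|_X\lesa\|f\|_A$.
\item[(ii)] If $p\ge1$ or \cS{1} holds, then $\psi_j*f\in L^1_{loc}$ and $\|(\psi_j*f)\|_X\lesa\|f\|_A$. Under \cS{1} we also have $\|(E_j(\psi_j*f))\|_X\lesa\|f\|_A$.
\item[(iii)] If \cS{\infty} holds, then $\psi_j*f$ is continuous and $\|(\psi_j^*f)\|_X\lesa\|f\|_A$.
\end{enumerate}
\end{theorem}

In the sufficient direction, no cancellation is needed.

\begin{theorem}\label{lower}
Assume \cT{} and that $a_k<\infty$ for every $k$. If $(\psi,f)$ is admissible, then
\begin{equation}\label{lowM}
\|f\|_A\lesa\|(\M(\psi_j*f))\|_X .
\end{equation}
If every $\psi_j*f$ is locally integrable, then $\|f\|_A\lesa\|(E_j(\psi_j*f))\|_X$. Here $E_j$ may be omitted for $\B$ with $p\ge1$, and for $\F$ with $p>1$ and $q\ge1$.
\end{theorem}

For $\B$ with $p\ge1$, the finiteness of $a_k$ is automatic. The next theorem removes $E_j$ for all the remaining exponents.

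\begin{theorem}\label{plain}
Assume the hypotheses of Theorem \ref{lower} and \cS{1}. Suppose that there are $m\in\RR$ and $0\le\ell'\le\ell$ such that
\begin{equation}\label{order}
\int_{|y-x|<1}|\q_k*f(y)|\,dy\le C_k(1+|x|)^{\ell'},\qquad
\sum_{k\ge0}2^{km}\big\|(1+|x|)^{\ell'}\psi*\q_k\big\|_1<\infty,
\end{equation}
where the first inequality holds for all $k\in\ZZ$ and $C_k=O(2^{km})$ as $k\to+\infty$. Then $\psi_j*f\in L^1_{loc}$, and
\begin{equation}\label{lowplain}
\|f\|_A\lesa\|(\psi_j*f)\|_X
\end{equation}
with a constant independent of $f,\ell,\ell'$ and $m$.

Condition \eqref{order} is automatic if $f\in A$, or if $\|(1+|x|)^\ell\psi*\q_k\|_1=O(2^{-kN})$ as $k\to+\infty$ for every $N$. If $1\le p<\infty$, it may be replaced by the assumption that every $\psi_j*f$ is locally integrable.
\end{theorem}

\begin{remark}
(i) These results contain Theorems 1.1--1.3 of \cite{BC}. By \cite[Lemma 2.4]{BC}, the pointwise conditions above give
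\[
|K^k(x)|\lesa\frac{2^{kr_0}}{(1+|x|)^{n+1+[\Lambda]}}\quad(k\le0),\qquad
|\psi*\q_k(x)|\lesa\frac{2^{-km_0}}{(1+|x|)^{n+1+[\Lambda]}}\quad(k\ge0).
\]
So \cK{} and \cS{\infty} hold once $r_0>\alpha$ and $m_0>\max\{\Lambda-n,0\}-\alpha$. This saves $\min\{n,\Lambda\}$ derivatives, even for Peetre's maximal function. Any decay exponent greater than $n/r$ can replace $n+1+[\Lambda]$.

(ii) Let $\widehat\psi=|\xi|^{2N}(1-|\xi|^2)_+^\delta$, where $N$ is a positive integer with $2N>\alpha$. Then $\psi=O(|x|^{-\delta-(n+1)/2})$, and all our conditions hold for $\delta>\frac nr-\frac{n+1}2$. The conditions of \cite{BC} need $\delta>n+1+[\Lambda]$.

(iii) Let $\psi$ be a compactly supported measure that satisfies \cT{} and $\widehat\psi=O(|\xi|^N)$ at the origin. Then \cK{} and \cS{1} hold for $\frac nr-n<\alpha<N$, so $\|f\|_A\approx\|(\psi_j*f)\|_X$ on $A$. This covers the differences between $f$ and its ball or spherical averages. Ball averages with $p>1$ were treated in \cite{DGYY}.
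\end{remark}

We turn to the converse statements. Say that $\psi$ \emph{characterises} $A$ if
\begin{equation}\label{char}
\|f\|_A\approx\|(\M(\psi_j*f))\|_X\qquad\text{for all }f\in\s_0 .
\end{equation}
In the next two theorems, \eqref{char} then extends to all of $A$ by Theorems \ref{upper} and \ref{lower}.

\begin{theorem}\label{exactB}
Let $\alpha\in\RR$, $0<p,q\le\infty$ and $r=\min\{1,p\}$.
\begin{enumerate}
\item[(i)] Let $p\le1$ or $p=\infty$. Then $\psi$ characterises $\B$ if and only if
\begin{equation}\label{iff}
\cT\text{ holds}\qquad\text{and}\qquad\psi\in\dot B^{\,n/r-n-\alpha}_{r,\,\min\{r,q\}} .
\end{equation}
For $p=1$ and $p=\infty$, the same is true with $\M$ omitted from \eqref{char}.
\item[(ii)] For any $p$, \eqref{iff} holds if and only if $\psi$ characterises $\dot B^\alpha_{p_1,q}$ for all $p_1\in[p,\infty]$.
\item[(iii)] Let $p\le1$. Then \eqref{char} holds with $E_j(\psi_j*f)$ in place of $\M(\psi_j*f)$ if and only if \eqref{iff} and \cS{1} hold. It holds with $\psi_j^*f$ if and only if \eqref{iff} and \cS{\infty} hold.
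\end{enumerate}
\end{theorem}

\begin{theorem}\label{exactF}
Let $\alpha\in\RR$.
\begin{enumerate}
\item[(i)] The measure $\psi$ characterises $\F$ for all $0<p,q\le\infty$ if and only if \cT{} holds and
\begin{equation}\label{iffF}
\sum_{k\in\ZZ}\int_{\RR^n}\Big(2^{-k\alpha}\log^N(e+2^{-k}+|x|)\,|K^k(x)|\Big)^s\,dx<\infty\qquad\text{for all }s,N>0 .
\end{equation}
\item[(ii)] Let $A=\F$, and suppose that $\|(\psi_j*f)\|_X\lesa\|f\|_A$ on $\s_0$. Then
\begin{enumerate}
\item[(a)] $(2^{-k\alpha}\|K^k\|_r)_{k\in\ZZ}\in\ell^q$, provided $\min\{p,q\}\le1$;
\item[(b)] $2^{-k\alpha}\|\omega(k,\cdot)K^k\|_\infty$ is bounded for $k\in\ZZ$ (for $k\le0$ if $p=\infty$).
\end{enumerate}
\end{enumerate}
\end{theorem}

Part (ii) shows that the weight in \cK{} is optimal for each individual $\F$, and so is the exponent $r$ when $\min\{p,q\}\le1$. Our last result concerns the hypotheses of the lower estimates.

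\begin{proposition}\label{counter}
\leavevmode
\begin{enumerate}
\item[(i)] Let $A=\F$ and $0\le\gamma'<\gamma$. There is $\psi\in L^1$, with spectrum in an annulus, such that \cT{} holds and $\log^{\gamma'}(e+|x|)\psi\in L^r$, but \eqref{lowM} fails on bounded functions.
\item[(ii)] Let $p<1$ and $0<\alpha<\frac np-n$. There is a finitely supported measure satisfying \cK{} and \cT{} for which \eqref{lowplain} fails on $\s$.
\item[(iii)] Let $p<1$ and $\beta>\max\{0,\frac nr-n-\alpha\}$. There are $\psi\in L^1$, satisfying \cK, \cT{} and \cS{1}, and $f$ of growth $0$, with the following properties. For every $\ell'\ge0$ and $k\ge1$,
\[
\|(1+|x|)^{\ell'}\psi*\q_k\|_1\lesa2^{-k\beta},\qquad\|\q_k*f\|_\infty\lesa k2^{k\beta}.
\]
Every $\psi_j*f$ is a Schwartz function and $\|(\psi_j*f)\|_X<\infty$, but $f\notin A$.
\end{enumerate}
\end{proposition}

The example in (ii) is the familiar obstruction for differences when $p<1$. In (iii), $\widehat\psi$ is smooth and all its derivatives are $O(|\xi|^{-\beta})$. Hence no fixed $m_0$ suffices in \cite[Theorem 1.3]{BC} when $p<1$, even if all the convolutions are smooth. Moreover, the exponent $m$ in the first half of \eqref{order} cannot be allowed to exceed the one in the second half.

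We do not obtain a necessary and sufficient condition for a single $\B$ with $1<p<\infty$, or for a single $\F$ in general. Nor do we obtain one for \eqref{char} with $\M$ omitted when $p<1$.

Section \ref{sec-prelim} contains estimates for translations of step functions, and Section \ref{sec-conv} treats the convolution. In Section \ref{sec-max} we prove a reproducing formula and the key inequality behind Theorem \ref{plain}. Theorems \ref{upper}--\ref{plain} are proved in Section \ref{sec-proofs}, and the converse results in Section \ref{sec-sharp}.

\section{Preliminary Results}\label{sec-prelim}

The quasi-norm of $X$ is monotone, and $\|\cdot\|_X^\rho$ is countably subadditive. We have $\omega(k,x+y)\le\omega(k,x)\omega(y)$, and $\omega(k,\cdot)\approx\omega$ for each fixed $k$.

Let $S_jg$ be the function equal to $\sup_Q|g|$ on each $Q\in\D_j$. A \emph{step sequence} is a sequence $u=(u_j)$ in which $u_j\ge0$ is constant on each cube of $\D_j$. If $\|u\|_X<\infty$, then each $u_j$ is bounded. For $\kappa:\ZZ^n\to[0,\infty)$, put
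\[
\kappa\star_jh(x)=\sum_{\nu\in\ZZ^n}\kappa_\nu h(x-2^{-j}\nu).
\]

The logarithmic bound for a single translation in the next lemma is due to Park \cite{Pa}. We include a short proof in the form we need.

\begin{lemma}\label{shift}
For every step sequence $u$,
\begin{align}
\|(\kappa\star_{j+k}u_{j+k})_j\|_X&\lesa2^{-k\alpha}\|\omega(k,\cdot)\kappa\|_{\ell^r}\|u\|_X,&&k\in\ZZ,\label{sh1}\\
\|(\kappa\star_jE_ju_{j+k})_j\|_X&\lesa2^{k(\frac nr-n-\alpha)}\big\|(k+\log(e+|\nu|))^\gamma\kappa_\nu\big\|_{\ell^r}\|u\|_X,&&k\ge0 .\label{sh2}
\end{align}
\end{lemma}

\begin{proof}
In the Besov case, \eqref{sh1} follows from $\|\kappa\star_ih\|_p\le\|\kappa\|_{\ell^r}\|h\|_p$. In the Triebel-Lizorkin case $r=\rho$, so we may assume that $\kappa$ is the indicator of one point $\nu$. We may also take $\alpha=0$.

Let $p<\infty$. The index $k$ then plays no role, and the case $q=p$ is trivial. Suppose $q=\infty$, and let $P$ be a maximal dyadic cube in $\{\sup_ju_j>t\}$. Consider the translates $Q+2^{-j}\nu$ of the cubes $Q\in\D_j$ contained in $P$. For all but $O(\log(e+|\nu|))$ generations $j$ they lie in $3P$. For each other generation they fill one translate of $P$. Hence
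\[
|\{\sup_ju_j(\cdot-2^{-j}\nu)>t\}|\lesa\log(e+|\nu|)\,|\{\sup_ju_j>t\}|,
\]
which proves the bound for $q=\infty$.

For finite $q$, replace $u$ by a power of itself so that $1<p,q<\infty$. Consider the linear map that averages $g_j$ over the cubes of $\D_j$ and then translates it by $2^{-j}\nu$. Its norm is at most $1$ on $L^p(\ell^p)$. By the previous case and the maximal theorem, its norm is $O(\log^{1/p}(e+|\nu|))$ on $L^p(\ell^\infty)$. Interpolation gives the case $p<q$. The adjoint is the same map with $-\nu$, so duality gives the case $q<p$.

Now let $p=\infty$ and $P\in\D_{i_0}$. We must bound the average over $P$ of $\sum_{i\ge i_0+k}u_i(x-2^{-i}\nu)^q$. If $i\ge i_0+\log_2(2+|\nu|)$, then $P-2^{-i}\nu\subset3P$, so these terms contribute $O(\|u\|_X^q)$. There are $O(\log(e+2^{-k}+|\nu|))$ other terms, and each is at most $\|u\|_X^q$. This proves \eqref{sh1}.

Finally, $\kappa\star_jE_ju_{j+k}\le\kappa'\star_{j+k}u_{j+k}$, where $\kappa'_\mu=2^{-kn}\sum_{\nu:\,|\mu-2^k\nu|_\infty<2^k}\kappa_\nu$. Each $\nu$ occurs for $O(2^{kn})$ points $\mu$, and for these $\omega(k,\mu)\lesa(k+\log(e+|\nu|))^\gamma$. Thus \eqref{sh2} follows from \eqref{sh1}.
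\end{proof}

For $K\in L^1$, define sequences on $\ZZ^n$ by
\[
[K]^t_\nu=\|K\|_{L^t(I_\nu)},\qquad
[K]^{1,\delta}_\nu=\sup\Big\{\int_G|K|:G\subset I_\nu,\ |G|\le\delta\Big\}.
\]
If $Q\in\D_j$, $x\in Q$ and $y\in Q-2^{-j}\nu$, then $2^j(x-y)\in I_\nu$. Splitting the convolution integral accordingly gives
\begin{equation}\label{conv}
\begin{gathered}
E_j(K_j*h)\le[K]^1\star_jE_jh,\qquad S_j(K_j*h)\le[K]^\infty\star_jE_jh,\\
S_j(K_j*h)\le[K]^1\star_jS_jh .
\end{gathered}
\end{equation}
In the same way, if $G\subset Q\in\D_j$ and $|G|\le\delta|Q|$, then
\begin{equation}\label{convdelta}
\frac1{|Q|}\int_G|K_j*h|\le[K]^{1,\delta}\star_jE_jh\qquad\text{on }Q .
\end{equation}

If $g\in\s'$ has spectrum in $\{|\xi|\le C2^j\}$, then for all $s,N>0$ we have the classical inequality
\begin{equation}\label{PP}
|g(x)|^s\lesa\int_{\RR^n}\frac{2^{jn}|g(y)|^s}{(1+2^j|x-y|)^N}\,dy .
\end{equation}
It follows by applying Nikol'skii's inequality to the product of $g$ and a band-limited Schwartz function centred at $x$. In particular, if $K$ has spectrum in a fixed ball, then uniformly in $k$
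\begin{equation}\label{PPw}
\|K\|_1\lesa\big\|\omega(k,\cdot)[K]^\infty\big\|_{\ell^r}\lesa\|\omega(k,\cdot)K\|_r .
\end{equation}

\section{Definition of the Convolution}\label{sec-conv}

From now on $f_i=\q_i*f$. The term of \eqref{series} with $i=j+k$ is
\[
T_j^kf=(K^k)_{j+k}*f_{j+k}=(\psi*\q_k)_j*f_{j+k}.
\]
We use the standard embeddings $A\subset\dot B^\alpha_{p,\infty}\subset\dot B^{\alpha-n/p}_{\infty,\infty}$.

\begin{proposition}\label{defconv}
Assume \cK{} and let $f\in A$. Then \eqref{series} converges in $\s'$ to a distribution of growth $0$. Suppose also that $\int(1+|x|)^\ell d|\psi|<\infty$, where $\ell\ge0$ and $\ell>\alpha-n/p$. Then there is a polynomial $P$ such that $f-P$ has growth $\ell$ and the sum equals $\psi_j*(f-P)$ for every $j$.
\end{proposition}

\begin{proof}
Fix $j$. By \eqref{PPw}, $\|T_j^kf\|_\infty\lesa_j2^{kn/p}a_k\|f\|_A$. So the sum over $k\le0$ converges uniformly. For $\theta\in\s$, the norms $\|\theta*\q_i\|_1$ decay faster than any power of $2^{-i}$. So $\sum_{k>0}\theta*T^k_jf$ also converges uniformly. This proves the first assertion.

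By \cite[Corollary 2.3 and Theorem 3.1]{BC}, there is a polynomial $P$ such that $f-P$ has growth $\ell$ and $H*(f-P)=\sum_iH*\q_i*f_i$ whenever $H\in\dot B^{n/p-\alpha}_{1,1}$ and $(1+|x|)^\ell H\in L^1$. The bounds above show that this applies to $H=\psi_j*\theta$ for every $\theta\in\s$.
\end{proof}

For the lower estimates we need only two properties of an admissible pair, and both hold under either definition. The distribution $g_j=\psi_j*f$ has growth $\ell$. Moreover,
\begin{equation}\label{assoc}
\Theta*f=O(|x|^\ell)\quad\text{and}\quad\Theta*g_j=\psi_j*(\Theta*f)\qquad\text{for all }\Theta\in\s_0 .
\end{equation}

\section{Maximal Inequalities}\label{sec-max}

We use the following inequality of Str\"omberg and Torchinsky \cite[Chapter V]{ST}, in the discrete form given by \cite[Lemma 3.2 and Theorem 4.2]{BC}. For $0<s\le1$ and $\lambda,L>0$, and for every distribution $g$ of finite growth,
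\begin{equation}\label{ST}
(\phi_j^*g(x))^s\lesa\sum_{k\ge j}2^{(j-k)L}\int_{\RR^n}\frac{2^{kn}|\phi_k*g(y)|^s}{(1+2^k|x-y|)^{\lambda s}}\,dy .
\end{equation}
The constant does not depend on $g$, $j$ or $x$.

\begin{lemma}\label{max}
\leavevmode
\begin{enumerate}
\item[(i)] If $0<s<\rho$, then $\|((E_j|g_j|^s)^{1/s})\|_X\lesa\|(g_j)\|_X$. This also holds with $s=1$ for $\B$ with $p\ge1$, and for $\F$ with $p>1$ and $q\ge1$.
\item[(ii)] If $g_j$ has spectrum in $\{|\xi|\le C2^j\}$, then $\|(S_jg_j)\|_X\lesa\|(g_j)\|_X$.
\item[(iii)] If $\Theta\in\s_0$ and each $g_j$ has finite growth, then $\|(S_j(\Theta_j*g_j))\|_X\lesa\|(\M g_j)\|_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\B$ and $\dot F^\alpha_{\infty,q}$, use Jensen's inequality on each cube. For $\F$ with $p<\infty$, use the Fefferman-Stein inequality \cite{FS}. The remaining case $s=q=1<p<\infty$ is dual to the dyadic maximal theorem.

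(ii) Fix $s<\rho$ and $N>n/r$, and let $\sigma_\nu=(1+|\nu|)^{-N}$. By \eqref{PP} and Jensen's inequality,
\[
S_jg_j\lesa(\sigma\star_jE_j|g_j|^s)^{1/s}\lesa\sigma\star_j(E_j|g_j|^s)^{1/s}.
\]
Now apply \eqref{sh1} and (i).

(iii) For large $l$ we can write $\Theta=\Theta'*\phi_l$ with $\Theta'\in\s$. Hence $|\Theta_j*g_j|\lesa\phi^*_{j+l}g_j$. Apply \eqref{ST} with $\lambda s=N$ and $L=n+1$. This gives $S_j(\Theta_j*g_j)\lesa(\sigma\star_jE_j(\M g_j)^s)^{1/s}$, and we conclude as in (ii).
\end{proof}

By (ii), \eqref{conv} and \eqref{sh1}, any finite family of functions $h_i$ with spectra in $\{2^{i-1}\le|\xi|\le2^{i+1}\}$ satisfies
\begin{equation}\label{synth}
\Big\|\sum_ih_i\Big\|_A\lesa\|(h_i)\|_X .
\end{equation}

Let $\V$ be the space of sequences on $\ZZ^n$ for which
\[
\|\kappa\|_\V^r=\|\omega\kappa\|_{\ell^r}^r+\|(1+|\nu|)^\ell\kappa_\nu\|_{\ell^1}^r
\]
is finite. For a function $K$ we write $\|K\|_\V=\|[K]^1\|_\V$. Both the sequence space and the function space are complete, and $\|\cdot\|_\V^r$ is subadditive. In both, $\|K*K'\|_\V\le C\|K\|_\V\|K'\|_\V$. Also, $C_c^\infty$ is dense in the function space.

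The following reproducing formula rests on Wiener's lemma in $\V$, which we prove by the method of Newman \cite{Ne}.

\begin{proposition}\label{calderon}
Under the hypotheses of Theorem \ref{lower}, there are a finite set $J\subset\ZZ$, a function $\Theta\in\s_0$ and a non-negative sequence $\tau\in\V$, all independent of $f$ and $\ell$, such that
\begin{equation}\label{cald}
|f_i|\le\sum_{l\in J}\tau\star_{i+l}S_{i+l}(\Theta_{i+l}*g_{i+l})\qquad(i\in\ZZ),
\end{equation}
where $g_j=\psi_j*f$.
\end{proposition}

\begin{proof}
Let $\theta\in\s_0$, and suppose that $\widehat\psi$ does not vanish on the spectrum $\Omega$ of $\theta$. We claim that $\widehat\theta/\widehat\psi$, extended by zero, is the Fourier transform of some $\eta\in\V$.

Put $K=\sum_{|k|\le k_1}\psi*\q_k*\q_k$, with $k_1$ so large that $\widehat K=\widehat\psi$ on $\Omega$. Then $K\in\V$, by \eqref{PPw}, the finiteness of the $a_k$ and the moment assumption on $\psi$. Choose $c>0$ with $|\widehat K|\ge3c$ on $\Omega$. Next choose $K'\in C_c^\infty$ so close to $K$ that $|\widehat{K'}-\widehat K|\le c$ and $\|(K'-K)^{*i}\|_\V\le c^i$ for all $i\ge1$.

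Let $\theta^{(i)}\in\s_0$ have Fourier transform $\widehat\theta\,(\widehat{K'})^{-i-1}$. The quasi-norm $\|\theta^{(i)}\|_\V$ is controlled by a fixed number $N$ of derivatives of this function. Since $|\widehat{K'}|\ge2c$ on $\Omega$, we get $\|\theta^{(i)}\|_\V\le C(1+i)^N(2c)^{-i}$. Therefore
\[
\eta=\sum_{i\ge0}\theta^{(i)}*(K'-K)^{*i}
\]
converges in $\V$. Summing the geometric series on the Fourier side proves the claim.

By \cT, compactness and a partition of unity, $\q=\sum_{l\in J}(\theta^l)_l$ with $J$ finite and each $\theta^l$ as above. Write $\theta^l=\eta^l*\psi$ with $\eta^l\in\V$. Choose $\Theta\in\s_0$ with $\widehat\Theta=1$ on the spectra of all the $\theta^l$. By \eqref{assoc} and Fubini's theorem,
\[
f_i=\sum_{l\in J}(\eta^l)_{i+l}*(\Theta_{i+l}*g_{i+l}).
\]
So \eqref{cald} holds with $\tau=\sum_l[\eta^l]^1$, by \eqref{conv}.
\end{proof}

Suppose now that each $u_j=E_jg_j$ has polynomial growth. Then $S_j(\Theta_j*g_j)\le[\Theta]^\infty\star_ju_j$. With $\tau'=\tau*[\Theta]^\infty\in\V$, it follows from \eqref{cald} and \eqref{sh1} that
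\begin{equation}\label{cald2}
|f_i|\le\sum_{l\in J}\tau'\star_{i+l}u_{i+l},\qquad\|f\|_A\lesa\|u\|_X .
\end{equation}

We now come to the main step in the proof of Theorem \ref{plain}. On each cube, $g_j$ is controlled by its $L^s$ average outside a small set. The integral over that set is then absorbed. The idea of absorbing high frequencies under an a priori bound comes from \cite{ST}; see also \cite{BPT2,BC}.

\begin{theorem}\label{absorb}
Assume the hypotheses of Theorem \ref{lower}, together with \cS{1} and \eqref{order}. Then $g_j\in L^1_{loc}$, $E_jg_j=O(|x|^\ell)$ and
\[
\|(E_jg_j)\|_X\lesa\|(g_j)\|_X .
\]
The constant is independent of $f,\ell,\ell'$ and $m$.
\end{theorem}

\begin{proof}
Let $k_0=\max_{l\in J}|l|$, and define $\Phi\in\s$ by $\widehat\Phi=1-\sum_{k>k_0}\widehat{\q_k}^{\,2}$. By \eqref{assoc},
\begin{equation}\label{split}
g_j=\Phi_j*g_j+\sum_{k>k_0}(\psi*\q_k)_j*f_{j+k}.
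\end{equation}
The first term is $O(|x|^\ell)$. By \eqref{conv} and \eqref{order}, the series converges absolutely in $L^1_{loc}$, and its averages over the cubes of $\D_j$ are $O(|x|^{\ell'})$. Thus $u_j=E_jg_j=O(|x|^\ell)$, and \eqref{cald2} holds. We may assume that $\|(g_j)\|_X<\infty$.

\emph{Step 1: a pointwise inequality.} Fix $0<s<\rho$. For $0<\delta<1$ put $v_j=(\delta^{-1}E_j|g_j|^s)^{1/s}$. By Lemma \ref{max}(i), $\|v\|_X\le C_\delta\|(g_j)\|_X$. By Chebyshev's inequality, the set $\{x\in Q:|g_j|>v_j\}$ has measure at most $\delta|Q|$ for each $Q\in\D_j$. Integrate \eqref{split} over this set, and use \eqref{conv} and \eqref{convdelta}. With $\sigma=[\Phi]^\infty$ and $\kappa^{k}=[\psi*\q_k]^{1,\delta}$, we obtain
\begin{equation}\label{rec}
u_j\le v_j+\delta\,\sigma\star_ju_j+h_j,\qquad
h_j=\sum_{k>k_0}\kappa^{k}\star_jE_jf_{j+k}.
\end{equation}
Each $\kappa^k_\nu$ is at most $[\psi*\q_k]^1_\nu$ and tends to $0$ with $\delta$. By \cS{1}, \eqref{order} and dominated convergence, both
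\begin{align*}
\varepsilon_1(\delta)&=\Big(\sum_{k>k_0}2^{k(\frac nr-n-\alpha)\rho}\big\|(k+\log(e+|\nu|))^\gamma\kappa^k_\nu\big\|_{\ell^r}^\rho\Big)^{1/\rho},\\
\varepsilon_2(\delta)&=\sum_{k>k_0}2^{km}\sum_\nu(1+|\nu|)^{\ell'}\kappa^k_\nu
\end{align*}
tend to $0$ as $\delta\to0$.

\emph{Step 2: $\|u\|_X$ is finite.} Choose $\delta_0$ with $\|\delta_0\sigma\|_\V<1$, and let $\delta\le\delta_0$. Since $u_j=O(|x|^\ell)$, we can iterate \eqref{rec} for fixed $j$. This gives
\begin{equation}\label{rec2}
u_j\le\sigma'\star_j(v_j+h_j),\qquad\sigma'=\sum_{N\ge0}(\delta_0\sigma)^{*N}\in\V .
\end{equation}
Insert \eqref{cald2} and \eqref{rec2} into the definition of $h_j$. With $\tau''=\tau'*\sigma'\in\V$, the result is $h\le\T v+\T h$, where
\[
(\T z)_j=\sum_{k>k_0}\sum_{l\in J}\kappa^k\star_jE_j\big(\tau''\star_{j+k+l}z_{j+k+l}\big).
\]
The operator $\T$ is additive and monotone on step sequences. Since $k+l>0$, the function $(\T z)_j$ involves only the $z_i$ with $i>j$. By Lemma \ref{shift}, $\|\T z\|_X\le C\varepsilon_1(\delta)\|z\|_X$.

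For $j_0\in\ZZ$, introduce the auxiliary norm
\[
\|z\|_Y=\sup_{j\ge j_0}\ \sup_{P\in\D_{j_0}}\frac{2^{-jm}}{(1+2^{j_0}|x_P|)^{\ell'}}\,\frac1{|P|}\int_Pz_j ,
\]
where $x_P$ is the centre of $P$. For $j\ge j_0$, the operator $E_j$ preserves averages over $P$. A translation by $2^{-i}\nu$ with $i\ge j_0$ increases the inner supremum by a factor of at most $C(1+|\nu|)^{\ell'}$. Hence $\|\T z\|_Y\le C\varepsilon_2(\delta)\|z\|_Y$, with $C$ independent of $j_0$. The first half of \eqref{order} gives $\|(E_if_i)\|_Y<\infty$, and the same computation then gives $\|h\|_Y<\infty$.

Choose $\delta$ so that $\T$ has norm at most $1/2$ for $X$ and for every $Y$. For each $N$,
\[
h\le\T v+\dots+\T^Nv+\T^Nh .
\]
The last term tends to $0$ in every $Y$. It is a step sequence, so it tends to $0$ pointwise. Therefore $h\le\sum_{N\ge1}\T^Nv$, and $\|h\|_X<\infty$. By \eqref{rec2}, $\|u\|_X<\infty$.

\emph{Step 3: the constant.} Return to \eqref{rec} with an arbitrary $\delta$. By \eqref{sh2}, Lemma \ref{max}(ii) and \eqref{cald2}, we have $\|h\|_X\lesa\varepsilon_1(\delta)\|f\|_A\lesa\varepsilon_1(\delta)\|u\|_X$. Thus
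\[
\|u\|_X^\rho\le C_\delta^\rho\|(g_j)\|_X^\rho+C\big(\delta^\rho+\varepsilon_1(\delta)^\rho\big)\|u\|_X^\rho .
\]
Here $C$, $C_\delta$ and $\varepsilon_1$ do not depend on $f,\ell,\ell'$ or $m$. For small $\delta$, Step 2 allows us to absorb the last term.
\end{proof}

\section{Proof of Characterisation Theorems}\label{sec-proofs}

\subsection{Sufficient Conditions}

\begin{proof}[Proof of Theorem \ref{lower}]
The estimate \eqref{lowM} follows from \eqref{cald}, \eqref{sh1} and Lemma \ref{max}(iii). If $\|(E_jg_j)\|_X$ is finite, then each $E_jg_j$ is bounded, and \eqref{cald2} gives the second estimate. The last assertion is the case $s=1$ of Lemma \ref{max}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{plain}]
Theorem \ref{absorb} and \eqref{cald2} give \eqref{lowplain}. It remains to verify \eqref{order} in the stated cases.

Suppose $f\in\dot B^\alpha_{p,\infty}$. By the inequalities of H\"older and Nikol'skii, the first half of \eqref{order} holds with $\ell'=0$ and $m=\frac nr-n-\alpha$. The second half then follows from \cS{1}. This covers $f\in A$.

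Suppose next that $1\le p<\infty$, that each $g_j$ is locally integrable, and that $\|(g_j)\|_X<\infty$. Then $\sup_j2^{j\alpha}\|g_j\|_p<\infty$. So $f\in\dot B^\alpha_{p,\infty}$ by Theorem \ref{lower}, and the previous case applies.

Finally, by \cite[Lemma 3.2]{BC}, every $f$ of growth $\ell$ satisfies $|f_k(x)|\lesa2^{|k|m}(1+|x|)^\ell$ for some $m$. So \eqref{order} holds with $\ell'=\ell$ when the norms $\|(1+|x|)^\ell\psi*\q_k\|_1$ decay rapidly.
\end{proof}

\subsection{Necessary Conditions}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $w_i=E_if_i$. By Lemma \ref{max}(ii), $\|w\|_X\lesa\|f\|_A$. By \eqref{conv},
\begin{equation}\label{term}
S_{j+k}(T_j^kf)\le[K^k]^\infty\star_{j+k}w_{j+k}.
\end{equation}
Choose $\Theta\in\s_0$ with $\widehat\Theta=1$ on the spectrum of $\q$. The functions $t^{-n}\phi(\cdot/t)*\Theta$, $t>0$, form a bounded subset of $\s$. So, with $\sigma_\nu=(1+|\nu|)^{-N}$ and $N$ large,
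\[
\M(T_j^kf)\lesa\big(\sigma*[K^k]^\infty\big)\star_{j+k}w_{j+k}.
\]
By \eqref{sh1} and \eqref{PPw}, this sequence and the one in \eqref{term} have $X$-norm $O(a_k\|f\|_A)$. Summing the $\rho$-th powers over $k$ proves (i). If $p\ge1$, we also have $\|T_j^kf\|_p\lesa2^{-j\alpha}a_k\|f\|_A$. The series then converges in $L^p$, and (ii) follows in this case.

Let $N_j=E_j$ if $t=1$, and $N_j=S_j$ if $t=\infty$. For $k<0$, the function $N_j(T_j^kf)$ is bounded by the left side of \eqref{term}. For $k\ge0$, \eqref{conv} gives
\[
N_j(T_j^kf)\le[\psi*\q_k]^t\star_jE_jw_{j+k},
\]
and by \eqref{sh2} this has $X$-norm $O(b_k(t)\|f\|_A)$. Under \cS{t}, the sequence $(\sum_kN_j(T_j^kf))_j$ therefore has $X$-norm $O(\|f\|_A)$. In particular, \eqref{series} converges in $L^t_{loc}$. This completes (ii) and gives the continuity in (iii).

Finally, put $u_j=S_j(\psi_j*f)$. Then
\[
\psi_j^*f(x)\lesa\sup_\nu\,(1+|\nu|)^{-\lambda}u_j(x-2^{-j}\nu).
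\]
In the Besov case this gives $\|\psi_j^*f\|_p\lesa\|u_j\|_p$, because $\lambda>n/p$. In the Triebel-Lizorkin case, bound the supremum by the $\ell^s$ norm, with $s=\min\{p,q\}$. Minkowski's inequality and \eqref{sh1} give
\[
\|(\psi_j^*f)\|_X^s\lesa\sum_\nu(1+|\nu|)^{-\lambda s}\omega(\nu)^s\|u\|_X^s\lesa\|f\|_A^s .\qedhere
\]
\end{proof}

\section{Sharpness of the Conditions}\label{sec-sharp}

For $f\in\s_0$, the function $\psi_j*f$ is continuous and vanishes at infinity. Hence $|\psi_j*f|\le\M(\psi_j*f)$, and \eqref{char} implies the upper estimate without $\M$.

\subsection{The Tauberian condition}

\begin{lemma}\label{taub}
If \cK{} and \eqref{char} hold, then so does \cT. The same is true with $\M(\psi_j*f)$ replaced by $E_j(\psi_j*f)$ under \cS{1}, or by $\psi_j^*f$ under \cS{\infty}.
\end{lemma}

\begin{proof}
Suppose that $\xi_0\ne0$ and $\widehat\psi(2^j\xi_0)=0$ for all $j$. Let $f^R(x)=e^{i\xi_0\cdot x}\theta(x/R)$, where $\theta\in\s$ is non-zero and has compact spectrum. For large $R$, the spectrum of $f^R$ lies in a fixed annulus, and $\|f^R\|_A\approx R^{n/p}$.

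Fix $j$, and choose $\Theta\in\s_0$ with $\widehat\Theta=1$ near $\xi_0$. Then $K=\psi_j*\Theta$ belongs to $\V$ (with $\ell=0$), and $\widehat K(\xi_0)=0$. For large $R$ we have $\psi_j*f^R=K*f^R$. If $K'\in C_c^\infty$, then
\[
\|K'*f^R-\widehat{K'}(\xi_0)f^R\|_p=O(R^{n/p-1}),\qquad|\widehat{K'}(\xi_0)|\lesa\|K-K'\|_\V .
\]
Also $\|(K-K')*f^R\|_p\lesa\|K-K'\|_\V R^{n/p}$, by \eqref{conv}. By density, $\|\psi_j*f^R\|_p=o(R^{n/p})$. Since the spectra lie in a fixed annulus, the same bound holds for $\M(\psi_j*f^R)$, $E_j(\psi_j*f^R)$ and $\psi_j^*f^R$.

For $|j|>N$, only the terms $T_j^kf^R$ with $|k|>N-C$ are non-zero. By the proof of Theorem \ref{upper}, these $j$ contribute at most $\varepsilon_NR^{n/p}$ to the $X$-norm, where $\varepsilon_N\to0$ as $N\to\infty$. Thus the right side of \eqref{char}, in each of its three forms, is $o(\|f^R\|_A)$. This is a contradiction.
\end{proof}

\subsection{Besov-Lipschitz spaces}

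\begin{proof}[Proof of Theorem \ref{exactB}]
Sufficiency in (i) and (iii) follows from Theorems \ref{upper} and \ref{lower}, since $E_j(\psi_j*f)\le S_j(\psi_j*f)\lesa\psi_j^*f$. By \eqref{PPw}, condition \cK{} for $p$ implies \cK{} for every $p_1\ge p$. So (ii) follows from (i), applied with $p_1=p$ if $p\le1$ and with $p_1=\infty$ otherwise. By Lemma \ref{taub}, it remains to deduce \cK{} and \cS{t} from the upper estimates. In what follows, $c=(c_i)$ is a finitely supported non-negative sequence, and the $x_i$ are distinct points of $\ZZ^n$.

Let $p\le1$. Let $N_jg$ be one of $|g|$, $E_jg$ and $S_jg$, and assume that $\|(N_j(\psi_j*f))\|_X\lesa\|f\|_A$ on $\s_0$. Put $d_k=2^{k(\frac np-n-\alpha)}\|N_0(\psi*\q_k)\|_p$, and take
\[
f=\sum_ic_i2^{i(\frac np-n-\alpha)}\q_i(\cdot-2^lx_i).
\]
Then $\|f\|_A\lesa\|c\|_{\ell^q}$ by \eqref{synth}. Each $\psi_j*\q_i$ vanishes at infinity, so the summands separate as $l\to\infty$. By Fatou's lemma and scaling,
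\[
\liminf_{l\to\infty}2^{j\alpha p}\|N_j(\psi_j*f)\|_p^p\ge\sum_ic_i^pd_{i-j}^p .
\]
Consequently
\begin{equation}\label{young}
\Big\|\Big(\Big(\sum_ic_i^pd_{i-j}^p\Big)^{1/p}\Big)_j\Big\|_{\ell^q}\lesa\|c\|_{\ell^q}.
\end{equation}
Taking for $c$ the indicator of $\{0\}$ gives $d\in\ell^q$. Taking the indicator of $[-2N,2N]$, and keeping only $|j|\le N$, gives $\sum_{|k|\le N}d_k^p\lesa1$. So $d\in\ell^\rho$. In all three cases $d_k\ge a_k$, which proves \cK. For $k\ge0$ we have $d_k\approx b_k(1)$ if $N_j=E_j$, and $d_k\approx b_k(\infty)$ if $N_j=S_j$. This proves (iii) as well.

Let $p=\infty$; compare the duality argument in \cite[Section 4]{LM}. For $|j|\le N$ and $c_i\ne0$, choose $h^{ij}\in C_c$ with $|h^{ij}|\le1$ and $(\psi_j*\q_i*h^{ij})(0)\ge\frac12\|K^{i-j}\|_1$. Take
\[
f=\sum_ic_i2^{-i\alpha}\q_i*\sum_{|j|\le N}h^{ij}(\cdot-2^lx_j).
\]
For large $l$ the inner sums are bounded by $1$, so $\|f\|_A\lesa\|c\|_{\ell^q}$. Evaluating $\psi_j*f$ at $2^lx_j$ gives
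\[
\liminf_{l\to\infty}2^{j\alpha}\|\psi_j*f\|_\infty\ge\frac12\sum_ic_ia_{i-j}\qquad(|j|\le N).
\]
Letting $N\to\infty$, we obtain \eqref{young} with $1$ in place of $p$ and $a$ in place of $d$. Hence $a\in\ell^{\min\{1,q\}}$.
\end{proof}

\subsection{Triebel-Lizorkin spaces}

Random constructions were used for related necessary conditions by Christ and Seeger \cite{CS}. The arrangement of the translates in the proof of (b) is suggested by the sharp bounds for shifts in \cite{Pa}.

\begin{proof}[Proof of Theorem \ref{exactF}]
We prove (ii) first. Let $I\subset\ZZ$ and $\Gamma_i\subset\RR^n$ be finite sets, and let $\epsilon_{i\mu}$ be independent random signs. Put
\[
f=\sum_{i\in I}h_i,\qquad h_i(x)=2^{-i\alpha}\sum_{\mu\in\Gamma_i}\epsilon_{i\mu}\q(2^ix-\mu).
\]
By \eqref{synth}, $\|f\|_A\lesa\|(h_i)\|_X$. Let $s=\min\{p,q\}$. Averaging over the single sign $\epsilon_{i\mu}$, and using $\max_\pm|Z\pm z|\ge|z|$, gives
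\begin{equation}\label{random}
\mathbb E\,|2^{(i-k)\alpha}\psi_{i-k}*f(x)|^s\ge\tfrac12|2^{-k\alpha}K^k(2^ix-\mu)|^s\qquad(i\in I,\ \mu\in\Gamma_i).
\end{equation}
Let $Q_0=[0,1)^n$. If $q<p$, then H\"older's inequality, or the definition when $p=\infty$, gives
\begin{equation}\label{holder}
\int_{Q_0}\sum_{j\ge0}|2^{j\alpha}\psi_j*f|^q\le\|(\psi_j*f)\|_X^q .
\end{equation}
For $p<\infty$, the sum may be taken over all $j\in\ZZ$.

\emph{Proof of (b).} Fix $k$ and $y\in\ZZ^n$, and let $H=2^{-k\alpha}\|K^k\|_{L^s(y+Q_0)}$. Let $N$ be the largest integer with $2^{N-1}\le\max\{1,|y|_\infty\}$, and let $I=\{0,\dots,N-1\}$. The cubes $Q_0+2^{-i}y$, $i\in I$, are pairwise disjoint.

If $p\le q$, take $\Gamma_i=\ZZ^n\cap[0,2^i)^n$. Then $|2^{i\alpha}h_i(x)|\lesa(1+|x|)^{-L}$ for every $L$, so $\|f\|_A\lesa N^{1/q}$. The cubes $2^{-i}(\mu+y+Q_0)$, $\mu\in\Gamma_i$, tile $Q_0+2^{-i}y$. Integrating \eqref{random} over them, and using disjointness, gives $\mathbb E\|(\psi_j*f)\|_X^p\ge NH^p/2$.

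If $q<p$, replace $\Gamma_i$ by $\Gamma_i-y$. Then $|2^{i\alpha}h_i(x)|\lesa(1+|x+2^{-i}y|)^{-L}$. So $\sum_i|2^{i\alpha}h_i|^q$ is $O(1)$ in $L^\infty$ and $O(N)$ in $L^1$, whence $\|f\|_A\lesa N^{1/p}$. The same small cubes now tile $Q_0$. By \eqref{random} and \eqref{holder}, $\mathbb E\|(\psi_j*f)\|_X^q\ge NH^q/2$. When $p=\infty$, we use $k\le0$ here to ensure that $i-k\ge0$.

In both cases $H\lesa N^{-\gamma}\approx\omega(y)^{-1}$. By \eqref{PP}, $2^{-k\alpha}\omega|K^k|\lesa1$. This proves (b) for $p<\infty$.

For $p=\infty$ and $k\le0$, we must also show that $(1+|k|)^{1/q}2^{-k\alpha}\|K^k\|_\infty\lesa1$. Let $|K^k|$ attain its maximum at $y$, and take $I=\{k,\dots,0\}$ and $\Gamma_i=\{-y\}$. For $P\in\D_{i_0}$, the average of $|2^{i\alpha}h_i|^q$ over $P$ is $O(2^{(i_0-i)n})$. Hence $\|f\|_A\lesa1$. By Bernstein's inequality, $|K^k(2^ix+y)|\ge\frac12\|K^k\|_\infty$ for $i\le0$ and $|x|\le c$, where $c$ depends only on $n$. Now \eqref{random} and \eqref{holder} give the claim.

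\emph{Proof of (a).} If $p\le\min\{1,q\}$, take $f=\q$. Then $\psi_j*f=K^{-j}$, and (a) follows from Minkowski's inequality.

Now let $q\le1$ and $q<p$. Fix integers $D\ge l\ge1$, and put $L=2^l$ and $I=\{D,2D,\dots,ND\}$. Let $\Gamma$ be the set of centres of the dyadic cubes of side $L$, and let $\Gamma_i=\Gamma\cap[0,2^i)^n$. The function $G(x)=\sum_{\mu\in\Gamma}(1+|x-\mu|)^{-n-1}$ is bounded and $L$-periodic, with mean $\overline G\approx L^{-n}$. For $\mu\in\Gamma_i$ we have $1+|2^ix-\mu|\gtrsim1+|x|$. Hence
\[
\sum_{i\in I}|2^{i\alpha}h_i(x)|^q\lesa(1+|x|)^{-n-1}\sum_{i\in I}G(2^ix).
\]
We claim that $\|f\|_A^q\lesa NL^{-n}+o(N)$ as $N\to\infty$, uniformly in the signs. The map $x\mapsto2^Dx$ is ergodic on $\RR^n/L\ZZ^n$, so $N^{-1}\sum_{i\in I}G(2^ix)\to\overline G$ almost everywhere. For $p<\infty$, the claim follows by dominated convergence. For $p=\infty$, it follows because $G(2^i\cdot)$ has average exactly $\overline G$ on each $P\in\D_{i_0}$ once $i\ge i_0+l$.

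The indices $i-k$, with $i\in I$ and $|k|<D/2$, are distinct and positive. The cubes $2^{-i}(\mu+[-L/2,L/2)^n)$, $\mu\in\Gamma_i$, tile $Q_0$. So \eqref{random} and \eqref{holder} give
\[
\mathbb E\|(\psi_j*f)\|_X^q\ge\frac{N}{2L^n}\sum_{|k|<D/2}2^{-k\alpha q}\int_{[-L/2,L/2)^n}|K^k|^q .
\]
Let $N$, then $D$, then $L$ tend to infinity. We obtain $\sum_k2^{-k\alpha q}\|K^k\|_q^q<\infty$, which is (a).

\emph{Proof of (i).} Condition \eqref{iffF} implies \cK{} for all $p$ and $q$. So sufficiency follows from Theorems \ref{upper} and \ref{lower}. Conversely, suppose that $\psi$ characterises every $\F$. Apply (b) with $(p,q)=(\infty,\frac1{2N})$ for $k\le0$, and with $(p,q)=(\frac1{2N},\infty)$ for $k>0$. This gives
\[
2^{-k\alpha}\log^{2N}(e+2^{-k}+|x|)\,|K^k(x)|\lesa1 .
\]
For $s\le2$, the sum in \eqref{iffF} is therefore at most $C\sum_k\int|2^{-k\alpha}K^k|^{s/2}$. This is finite by (a) with $p=q=s/2$. Larger $s$ follow because the integrands are bounded. Finally, Lemma \ref{taub} gives \cT.
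\end{proof}

\subsection{Counterexamples}

\begin{proof}[Proof of Proposition \ref{counter}]
(i) Choose $c_N\ge0$, $N\ge1$, such that $\sum_N(N^{\gamma'}c_N)^r$ is small and $N^\gamma c_N$ is unbounded. Let $\zeta=\delta_0+\sum_Nc_N\delta_{2^Ne_1}$. By the Neumann series, $\zeta$ has a convolution inverse $\zeta^{-1}$ in $\ell^r(\ZZ^n)$ with the weight $\log^{\gamma'}(e+|\nu|)$.

Take $\chi\in\s_0$ with spectrum in $\{0.6\le|\xi|\le1.6\}$. We require that $\widehat\chi\ne0$ for $0.7\le|\xi|\le1.5$, and that $\widehat\chi=1$ for $0.9\le|\xi|\le1.1$. Take a non-zero $\chi'\in\s_0$ with spectrum in the last annulus. Then $\chi*\chi'=\chi'$, and $\chi_i*\chi'_j=0$ for $i\ne j$. The kernel $\psi=\chi*\zeta^{-1}$ satisfies \cT{} and has the required integrability. Put $\psi'=\chi'*\zeta$.

Suppose that \eqref{lowM} holds for $\psi$ on bounded functions. Given $f\in\s_0$, let $F=\sum_j\psi'_j*f$, which is a finite sum. Then $\psi_j*F=\chi'_j*f$ and $\chi_j*F=\psi'_j*f$. Applying Theorem \ref{upper} to $\chi$ and to $\chi'$, we find that
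\[
\|(\psi'_j*f)\|_X\lesa\|F\|_A\lesa\|(\M(\chi'_j*f))\|_X\lesa\|f\|_A .
\]
By Theorem \ref{exactF}(ii)(b), $\omega\cdot(\psi'*\q)$ is bounded. Choose $x_0$ with $\chi'*\q(x_0)\ne0$. Then
\[
\psi'*\q(2^Ne_1+x_0)=c_N\,\chi'*\q(x_0)+O(2^{-N}).
\]
So $N^\gamma c_N$ is bounded, which is a contradiction.

(ii) Let $\widehat\psi=(\sum_{i=1}^n(1-\cos\xi_i))^N$ with $2N>\alpha$. Then \cT{} holds. We have $a_k\lesa(1+k)^\gamma2^{-k\alpha}$ for $k\ge0$ and $a_k\lesa2^{k(2N-\alpha)}$ for $k<0$, so \cK{} holds. Take $f\in\s$ with $\int f\ne0$. Then $\|\psi_j*f\|_p\lesa\min\{1,2^{-2Nj}\}$, so $\|(\psi_j*f)\|_X<\infty$. However, $\|\q_k*f\|_p\gtrsim2^{k(n-n/p)}$ as $k\to-\infty$. Since $\alpha<\frac np-n$, we have $f\notin\dot B^\alpha_{p,\infty}$.

(iii) We construct $\psi=\sum_{s\ge0}\psi^{(s)}$ and $f=\sum_{s\ge0}f^{(s)}$ with all terms in $\s_0$. Each step multiplies one of the convolutions by a factor of a Riesz product.

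Let $U_0,U_1,\dots$ be disjoint open subintervals of $(1,2)$, and put $V_s=\bigcup_{i\in\ZZ}\{\xi:2^{-i}|\xi|\in U_s\}$. These sets are disjoint and invariant under dyadic dilations. Start with $\psi^{(0)}=\q$, and with a non-zero $f^{(0)}\in\s_0$ whose spectrum lies in $V_0\cap\{2<|\xi|<4\}$. Then $\q_j*f^{(0)}=0$ for $j<0$. Fix $\chi\in C_c^\infty(\{|\xi|<2\})$ with $\chi=1$ for $|\xi|\le1$.

Let $\Psi$ and $F$ be the sums of the terms chosen before step $s\ge1$. Step $s$ acts at an index $j\ge0$ for which $g=\Psi_j*F\ne0$. Choose $R\ge2^j$ such that the spectrum of $g$ lies in $\{|\xi|\le R\}$. Fix $t\in U_s$, and let $L=L_s=2^it$ with $i$ large. Define
\[
f^{(s)}=L^\beta\cos(Lx_1)\,g,\qquad
\widehat{\psi^{(s)}}(\xi)=L^{-\beta}\sum_\pm\chi\Big(\frac{2^j\xi\mp Le_1}R\Big).
\]
For large $L$, both spectra lie in $V_s$. Thus no dilate of $\psi^{(s)}$ interacts with $f^{(s')}$ when $s'\ne s$. Moreover, for large $L$,
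\[
\psi^{(s)}_j*f^{(s)}=\cos(Lx_1)\,g,\qquad
\psi^{(s)}_{j'}*f^{(s)}=0\ \ (j'\ne j),\qquad
\q_{j'}*f^{(s)}=0\ \ (j'\le j).
\]
So the step replaces $g$ by $(1+\cos Lx_1)g$, and leaves $\Psi_{j'}*F$ unchanged for $j'<j$. As $L\to\infty$,
\[
\|(1+\cos Lx_1)g\|_p^p\to c_p\|g\|_p^p,\qquad c_p=\frac1{2\pi}\int_0^{2\pi}(1+\cos x)^p\,dx .
\]
Since $p<1$, strict concavity gives $c_p<1$. We take $L$ so large that $\|g\|_p^p$ is reduced by the factor $(1+c_p)/2$ or better. We also require that $\|g\|_\infty\le\log L$ and $\|g\|_p\ge1/\log L$. Finally, $L$ and $2^{-j}L$ should exceed by a factor $100$ all frequencies in the spectra of $F$ and $\Psi$, respectively.

Treat the indices $j=0,1,2,\dots$ in turn. If $\Psi_j*F=0$, do nothing. Otherwise perform at least one step at $j$, and continue until $\|\Psi_j*F\|_p\le2^{-j^2}$. Each step creates a non-zero term $\q_{j'}*f^{(s)}$ at some later index $j'$. No other term can cancel it, because its spectrum lies in $V_s$. So there are infinitely many steps.

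Since $R2^{-j}\ge1$, we have $\|(1+|x|)^{\ell'}\psi^{(s)}\|_1\lesa L_s^{-\beta}$ for every $\ell'$. For the same reason, each derivative of $\widehat{\psi^{(s)}}$ is $O(L_s^{-\beta})$. The spectrum of $\psi^{(s)}$ lies where $|\xi|\approx2^{-j}L_s\le L_s$. Also $\|f^{(s)}\|_\infty\le L_s^\beta\log L_s$, and the spectrum of $f^{(s)}$ lies where $|\xi|\approx L_s$. Both families of spectra are lacunary. This gives the stated bounds for $\psi*\q_k$ and $\q_k*f$, and shows that $f$ has growth $0$. As $\beta>\frac nr-n-\alpha$, condition \cS{1} holds. As $\widehat\psi=\widehat\q$ for $|\xi|\le2$, conditions \cK{} and \cT{} hold too.

By construction $\psi_j*f\in\s$ for all $j$. It vanishes for $j<0$, and $\|\psi_j*f\|_p\le2^{-j^2}$ for $j\ge0$. Hence $\|(\psi_j*f)\|_X<\infty$. If $f$ belonged to $\dot B^\alpha_{p,\infty}$, lacunarity would give $\|f^{(s)}\|_p\lesa L_s^{-\alpha}$. But, for $L_s$ chosen large enough, $\|f^{(s)}\|_p\gtrsim L_s^\beta/\log L_s$, and $\beta>-\alpha$. Therefore $f\notin A$.
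\end{proof}

\begin{thebibliography}{99}

\bibitem{ABH} P.~Auscher, S.~Bechtel and L.~Haardt, \emph{A new scale of function spaces characterizing homogeneous Besov spaces}, arXiv:2512.07399.

\bibitem{BC} H.-Q.~Bui and T.~Candy, \emph{A characterisation of the Besov-Lipschitz and Triebel-Lizorkin spaces using Poisson like kernels}, Contemp. Math. \textbf{693} (2017); arXiv:1502.06836. Numbering refers to the arXiv version.

\bibitem{BPT1} H.-Q.~Bui, M.~Paluszy\'nski and M.H.~Taibleson, \emph{A maximal function characterization of weighted Besov-Lipschitz and Triebel-Lizorkin spaces}, Studia Math. \textbf{119} (1996), 219--246.

\bibitem{BPT2} H.-Q.~Bui, M.~Paluszy\'nski and M.H.~Taibleson, \emph{Characterization of the Besov-Lipschitz and Triebel-Lizorkin spaces, the case $q<1$}, J. Fourier Anal. Appl. \textbf{3} (1997), 837--846.

\bibitem{BT} H.-Q.~Bui and M.H.~Taibleson, \emph{The characterization of the Triebel-Lizorkin spaces for $p=\infty$}, J. Fourier Anal. Appl. \textbf{6} (2000), 537--550.

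\bibitem{CS} M.~Christ and A.~Seeger, \emph{Necessary conditions for vector-valued operator inequalities in harmonic analysis}, Proc. London Math. Soc. \textbf{93} (2006), 447--473.

\bibitem{DGYY} F.~Dai, A.~Gogatishvili, D.~Yang and W.~Yuan, \emph{Characterizations of Besov and Triebel-Lizorkin spaces via averages on balls}, arXiv:1507.08004.

\bibitem{FS} C.~Fefferman and E.M.~Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{FJ} M.~Frazier and B.~Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. \textbf{93} (1990), 34--170.

\bibitem{LM} X.~Lamy and P.~Mironescu, \emph{Characterization of function spaces via low regularity mollifiers}, Discrete Contin. Dyn. Syst. \textbf{35} (2015), 6015--6030.

\bibitem{Ne} D.J.~Newman, \emph{A simple proof of Wiener's $1/f$ theorem}, Proc. Amer. Math. Soc. \textbf{48} (1975), 264--265.

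\bibitem{Pa} B.J.~Park, \emph{Vector-valued estimates for shifted operators}, arXiv:2401.17785.

\bibitem{Pe} J.~Peetre, \emph{On spaces of Triebel-Lizorkin type}, Ark. Mat. \textbf{13} (1975), 123--130.

\bibitem{Sa} S.~Sato, \emph{Littlewood-Paley equivalence and homogeneous Fourier multipliers}, arXiv:1601.03173.

\bibitem{Sh} H.S.~Shapiro, \emph{A Tauberian theorem related to approximation theory}, Acta Math. \textbf{120} (1968), 279--292.

\bibitem{ST} J.-O.~Str\"omberg and A.~Torchinsky, \emph{Weighted Hardy spaces}, Lecture Notes in Mathematics, vol.~1381, Springer-Verlag, Berlin, 1989.

\bibitem{Tr} H.~Triebel, \emph{Characterizations of Besov-Hardy-Sobolev spaces: a unified approach}, J. Approx. Theory \textbf{52} (1988), 162--203.

\end{thebibliography}
\end{document}
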